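\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that there are infinitely many imaginary quadratic fields in which $p$ is inert, and infinitely many in which $p$ ramifies, whose cyclotomic Iwasawa invariant $\lambda$ is exactly $1$. For these fields the $p$-class group is cyclic at every level of the $\Z_p$-extension. More generally, if finitely many local conditions are satisfied by one field with $\lambda=0$ (other than $\Q(\sqrt{-3})$ when $p=3$), then they are satisfied by infinitely many fields with $\lambda=1$. This confirms the existence part of the Ellenberg--Jain--Venkatesh prediction for $\lambda=1$.
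\end{abstract}

\title{Imaginary quadratic fields with $p$ non-split and $\lambda=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Background}
Fix an odd prime $p$. For an imaginary quadratic field $K$, let $K_n$ be the $n$-th layer of its cyclotomic $\Z_p$-extension and let $A_n$ be the $p$-part of the class group of $K_n$. By theorems of K.~Iwasawa and of B.~Ferrero--L.~Washington \cite{FW}, we have
\[
|A_n|=p^{\lambda n+\nu}
\]
for all large $n$, where $\lambda=\lambda(K)\ge0$ and $\nu$ are integers. When $p$ does not split in $K$, the invariant $\lambda$ vanishes exactly when $A_0=0$. For such fields, J.~Ellenberg--S.~Jain--A.~Venkatesh \cite{EJV} predict that
\begin{equation}\tag{EJV}\label{EJV}
\operatorname{Prob}(\lambda=r)=p^{-r}\prod_{j>r}(1-p^{-j}).
\end{equation}
D.~Kundu and Washington \cite{KW} listed the possibilities for $A_1$ when $A_0$ is cyclic. They observed that $\lambda=1$ if and only if $A_0$ and $A_1$ are cyclic and non-trivial, and they showed that the case $r=1$ of \eqref{EJV} agrees with the Cohen--Lenstra--Martinet heuristics. Further results of this kind are in \cite{JKLW}. The frequencies in these papers are conjectural, and they rest on a more basic question.

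\smallskip
\textbf{Question 1.} Are there infinitely many $K$ with $p$ non-split and $\lambda=1$?
\smallskip

The known existence theorems are of two kinds. Those of the first kind show that $\lambda$ takes its smallest possible value. K.~Horie \cite{Ho} found infinitely many $K$ with $p$ inert and $\lambda=0$. When $p$ splits, a trivial zero forces $\lambda\ge1$, and families with $\lambda=1$ were studied by N.~Jochnowitz \cite{Jo}, D.~Byeon \cite{By} and A.~Ito \cite{It}. All of these results come from showing that a single quantity is prime to $p$. Theorems of the second kind give lower bounds only. The construction of T.~Nagell \cite{Na} gives infinitely many $K$ with $\lambda\ge1$, and J.~Sands \cite{Sa} and A.~Ray \cite{Ra} give infinitely many with $\lambda\ge2$.

Question 1 asks that one coefficient of the Iwasawa power series be divisible by $p$ and that the next one not be. To our knowledge, it has not been answered for any odd $p$.

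A.~Wiles \cite{Wi} showed that $p\nmid h(K)$ can be achieved with prescribed splitting at finitely many primes, under mild restrictions. This suggests a refinement.

\smallskip
\textbf{Question 2.} Can one have $\lambda=1$ with prescribed behavior at finitely many primes?

\subsection{Our results and organization}
We answer Question 1 affirmatively for every odd $p$. We answer Question 2 affirmatively whenever the same local conditions are known to allow $\lambda=0$. The statements are in Section~\ref{main}.

Following Nagell, we use fields $\Q(\sqrt{x^2-4m})$ in which $m$ is essentially a high power, so that $p^2$ divides the class number. In Section~\ref{prelims} we see that such a field has $\lambda=1$ as soon as $p^2\nmid L(1-p,\chi_K)$. Suitable sums of these $L$-values over $x$ are the coefficients of a modular form of weight $p+1$. We choose the weights in these sums in Section~\ref{weights}. We compute the sums modulo $p$ by a trace formula in Section~\ref{trace}, and we construct the modular form in Section~\ref{form}.

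The sums that we need vanish modulo $p$, so they must be studied modulo $p^2$, where the trace formula no longer evaluates them. In Section~\ref{hecke} we show that removing the imprimitive terms at a prime $q$ produces a Hecke operator with two parts. One is the trace of a high power of Frobenius. The other is a multiple of $q^{p-1}-1$, so the trace formula does control it. In Section~\ref{proof} we cancel the first part by comparing two primes $q$ and $q'$, and we show that the second part survives. Section~\ref{comparison} discusses consequences and limitations.

Several ingredients have earlier sources. Class number relations and trace formulas were applied to indivisibility in \cite{Ha,Ho,Wi}. Cohen's Eisenstein series were used for this purpose in \cite{On}, and their relation to the trace formula is explained in \cite{Za}. Our auxiliary prime $\ell\equiv1\pmod p$ is modeled on those of Taylor--Wiles \cite{TW}. The plan of forcing a lower bound in a thin family and then showing that it is attained also appears in \cite{BSSS}, where the tools are quite different.

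\section{The main theorem}\label{main}

\begin{theorem}\label{main theorem}
Let $p$ be an odd prime and let $F$ be an imaginary quadratic field such that
\begin{enumerate}
\item[(A)] $p$ does not split in $F$,
\item[(B)] $p$ does not divide the class number of $F$,
\item[(C)] $F\ne\Q(\sqrt{-3})$ if $p=3$.
\end{enumerate}
Let $S$ be a finite set of primes containing $p$ and let $c\ge1$. Then there are infinitely many imaginary quadratic fields $K$ such that $K\otimes\Q_v\simeq F\otimes\Q_v$ for all $v\in S$ and
\[
\lambda(K)=1 .
\]
They can be chosen so that $A_n\simeq\Z/p^{\,n+\nu}\Z$ for all $n\ge0$, with $\nu=\nu(K)\ge c$.
\end{theorem}

Hypotheses (A) and (B) together say that $\lambda(F)=0$.

\begin{corollary}\label{cor1}
For every odd prime $p$, there are infinitely many imaginary quadratic fields with $p$ inert and $\lambda=1$, and infinitely many with $p$ ramified and $\lambda=1$.
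\end{corollary}

\begin{proof}
For $p=3$, take $F=\Q(i)$ and $F=\Q(\sqrt{-6})$. For $p\ge5$, take $F=\Q(\sqrt{-n})$, where $n$ is either $p$ or the least positive integer with $\bigl(\frac{-n}{p}\bigr)=-1$. In both cases $n\le p$. Counting reduced forms of discriminant $-4n$ gives
\[
h(F)\le\sum_{1\le j\le\sqrt{4n/3}}j\le \frac{2n}3+\sqrt{\frac n3}<p .\qedhere
\]
\end{proof}

\begin{corollary}
Let $p\ge5$, and let $S_+,S_0,S_-$ be disjoint finite sets of odd primes with $p\in S_0\cup S_-$. Suppose that $S_+$ contains no $q\equiv-1\pmod p$, that $S_0$ contains no $q\equiv1\pmod p$, and that $S_-$ contains no $q$ with $q\equiv1\pmod p$ and $q\equiv-1\pmod4$. Then infinitely many imaginary quadratic fields that are split at $S_+$, ramified at $S_0$ and inert at $S_-$ have $\lambda=1$.
\end{corollary}

\begin{proof}
Under these hypotheses, the main theorem of \cite{Wi} provides a field $F$ with this splitting and with $p\nmid h(F)$.
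\end{proof}

Sections~\ref{prelims}--\ref{proof} contain the proof of Theorem~\ref{main theorem}. We fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. We write $\cO$ for the ring of integers of a sufficiently large finite extension of $\Q_p$, with maximal ideal $\m$ and residue field $\F$.

\section{Preliminaries on class groups and \texorpdfstring{$L$}{L}-values}\label{prelims}

In the next two lemmas, $K$ is an imaginary quadratic field with character $\chi$, the prime $p$ does not split in $K$, and $K\neq\Q(\sqrt{-3})$ if $p=3$. The roots of unity in $K$ then have order prime to $p$, and $L(0,\chi)$ is $h(K)$ times a $p$-adic unit.

\begin{lemma}\label{nagell}
Suppose that $u\in K^\times$ is not a $p$-th power and that all of its valuations are divisible by $p^c$. Then $p^c\mid h(K)$.
\end{lemma}

\begin{proof}
Write $(u)=\mathfrak a^{p^c}$. If $\mathfrak a^{p^{c-1}}$ were principal, then $u$ would be a root of unity times a $p$-th power, hence a $p$-th power. So the class of $\mathfrak a$ has order $p^c$.
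\end{proof}

\begin{lemma}\label{criterion}
The following assertions hold.
\begin{enumerate}
\item[(a)] $L(1-p,\chi)\in\Z_p$ and $L(1-p,\chi)\equiv(1-\chi(p))L(0,\chi)\pmod p$.
\item[(b)] If $p^2\mid h(K)$ and $p^2\nmid L(1-p,\chi)$, then $\lambda=1$ and $A_n\simeq\Z/p^{\,n+\nu}\Z$ for all $n\ge0$, where $p^\nu=|A_0|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be the Teichm\"uller character. Since $\chi\omega\ne1$, there is a series $g(T)=g_0+g_1T+\cdots\in\Z_p[[T]]$ with $g((1+p)^s-1)=L_p(s,\chi\omega)$; see \cite[Theorem~7.10]{W}. Put $T_0=(1+p)^{1-p}-1$, which has valuation $1$. Then
\[
g_0=(1-\chi(p))L(0,\chi),\qquad g(T_0)=(1-\chi(p)p^{p-1})L(1-p,\chi).
\]
This gives (a). Under the hypotheses of (b), we have $p^2\mid g_0$ and $0\not\equiv g(T_0)\equiv g_1T_0\pmod{p^2}$, so $g_1$ is a unit. By the analytic class number formula, $\lambda$ is the index of the first unit coefficient of $g$; see \cite[\S7.3]{W}. Hence $\lambda=1$.

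The module $X=\varprojlim A_n$ is free over $\Z_p$ \cite[Cor.~13.29]{W}, so $X\simeq\Z_p$. Let a generator of $\Gal(K_\infty/K)$ act on it by $1+\alpha$. By \cite[Prop.~13.22]{W}, we have $A_n\simeq\Z_p/((1+\alpha)^{p^n}-1)$, and (b) follows.
\end{proof}

Let $N>0$ with $-N=Df^2$, where $D$ is a fundamental discriminant with character $\chi$. For odd $r\ge1$ and a prime $q$, define positive integers $e_q(r,j)$ by
\begin{equation}\label{euler}
\sum_{j\ge0}e_q(r,j)Y^j=\frac{1-\chi(q)q^{r-1}Y}{(1-Y)(1-q^{2r-1}Y)} .
\end{equation}
Set
\[
H(r,N)=L(1-r,\chi)\prod_q e_q(r,v_q(f)),\qquad
H_S(r,N)=L(1-r,\chi)\prod_{q\notin S} e_q(r,v_q(f)).
\]
Put $H(r,0)=\zeta(1-2r)$, and $H(r,N)=0$ for $N\equiv1,2\pmod4$. H.~Cohen \cite[Theorem~3.1]{Co} proved that, for odd $r\ge3$, the series $\sum_{N\ge0}H(r,N)e^{2\pi iNz}$ is a modular form of weight $r+\frac12$ on $\Gamma_0(4)$.

\section{Local weights}\label{weights}

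We enlarge $S$ so that $2\in S$. If $p=3$, we also arrange that $F\otimes\Q_v\not\simeq\Q(\sqrt{-3})\otimes\Q_v$ for some $v\in S$. Then Lemmas~\ref{nagell} and~\ref{criterion} apply to every $K$ that has the same completions as $F$ at $S$. Let $a=0$ if $p$ is inert in $F$, and $a=1$ if $p$ is ramified.

By (C), there is a prime $q_0\notin S$ that splits in $F$ and satisfies $q_0\not\equiv1\pmod p$. Write $\cO_F=\Z[\theta]$ and let $f_0$ be the product of the primes in $S\setminus\{p\}$. By the Chinese remainder theorem, we can choose $y\in\Z$ so that $\gamma_0=y+f_0\theta$ has norm $p^am_0$, where $m_0$ is prime to $S$ and $q_0$ divides $m_0$ exactly once. Let $x_0=\tr\gamma_0$ and $u_0=\gamma_0/\overline{\gamma}_0$. Then $u_0$ is not a unit at $q_0$, so it is not a root of unity. In particular, $x_0\ne0$.

\subsection*{The primes in $S$}
Let $B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. By (A), we may embed $F$ in $B$ and choose a maximal order $\cM\supset\cO_F$. Let $\mathfrak P$ be the maximal ideal of $\cM_p$. For $v\in S\setminus\{p\}$, let $\Delta_v$ be the (finite) Sylow $p$-subgroup of $\cO_{F,v}^\times$. For a large integer $k$, put
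\[
U_p=\Z_p^\times(1+\mathfrak P),\qquad U_v=\Z_v^\times\Delta_v(1+v^k\cM_v)\quad(v\in S\setminus\{p\}).
\]
These groups are normalized by $\gamma_0$. Let $\phi_v$ be the characteristic function of $\Q_v^\times\gamma_0U_v$. For a non-central semisimple $\gamma\in B_v^\times$, with $E=\Q_v[\gamma]$, define
\[
I_v(\gamma)=\int_{E^\times\backslash B_v^\times}\phi_v(g^{-1}\gamma g)\,dg .
\]
The measures on $B_v^\times/\Q_v^\times$ and $E^\times/\Q_v^\times$ give volume $1$ to the images of $U_v$ and $\cO_E^\times$. For $(x,m)\in\Z_v\times\Z_v^\times$, set $I_v(x,m)=I_v(\gamma)$ if there is such a $\gamma$ with trace $x$ and norm $p^am$. Set $I_v(x,m)=0$ otherwise.

\begin{lemma}\label{local}
For $k$ sufficiently large and $v\in S$, the following hold.
\begin{enumerate}
\item[(a)] $I_v(\gamma)\in\frac12\Z$, and $I_v(\gamma)=0$ unless $\Q_v[\gamma]\simeq F_v$.
\item[(b)] $I_v(x,m)$ is locally constant and vanishes near the locus $x^2=4p^am$. It is invariant under $(x,m)\mapsto(dx,d^2m)$ for $d\in\Z_v^\times$.
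\item[(c)] $I_v(\gamma_0)$ is a $p$-adic unit.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that every element of the compact set $\gamma_0U_v$ generates an algebra isomorphic to $F_v$. Let $v=p$. If $a=0$, these elements have residue in $\F_{p^2}\setminus\F_p$. If $a=1$, they are uniformizers whose norms lie in a single square class. For $v\ne p$, the elements $\gamma_0\delta$ with $\delta\in\Delta_v$ are non-central, because $u_0$ is not a root of unity. The claim then holds for large $k$ by continuity.

The integral $I_v(\gamma)$ is a sum of reciprocals of volumes of compact open subgroups of $E^\times/\Q_v^\times$, and the maximal such subgroup has volume $1$ or $2$. This proves (a). Part (b) follows from compactness and the local constancy of orbital integrals on regular semisimple elements.

We turn to (c). The group $B_p^\times/\Q_p^\times U_p$ has order $2(p+1)$, and $2^aI_p(\gamma_0)$ is the order of the centralizer of $\gamma_0$ in it. This is prime to $p$.

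Now let $v\ne p$ and suppose that $\phi_v(g^{-1}\gamma_0g)\neq0$. Then
\[
g^{-1}\gamma_0g\in z\gamma_0\delta(1+v^k\cM_v)\quad\text{for some } z\in\Z_v^\times,\ \delta\in\Delta_v .
\]
The invariant $\tr^2/\Nrd$ takes the same value at $\gamma_0\delta$ and at $\gamma_0$ only if $u_0\delta/\overline\delta=u_0^{\pm1}$, which forces $\delta\in\Z_v^\times$. So for large $k$ we may take $\delta=1$. Comparing traces gives $zx_0\equiv x_0\pmod{v^k}$. Hence, for large $k$,
\[
g^{-1}\theta g\equiv\theta\pmod{v\cM_v}.
\]
Since $\cO_{F,v}$-stable lattices in $F_v$ are principal, this implies $g\in F_v^\times\cM_v^\times$. If $g\in\cM_v^\times$, it also implies $g\in\cO_{F,v}^\times(1+v\cM_v)$, because $\theta$ is not scalar modulo $v$.

The set of all such $g$ is therefore $F_v^\times Z$, where $Z\subset\cM_v^\times$ is the centralizer of $\gamma_0$ modulo $\Z_v^\times(1+v^k\cM_v)$, and
\[
U_v\subset Z\subset\cO_{F,v}^\times(1+v\cM_v).
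\]
Thus $I_v(\gamma_0)=[Z:U_v]$. This index is prime to $p$, since $\Delta_v\subset U_v$.
\end{proof}

Consider pairs of integers $(x,m)$ with $m\ge1$ prime to $S$ and $N=4p^am-x^2>0$. All sums over $x$ below run through such pairs. To each pair we attach
\[
K=\Q(\sqrt{-N}),\qquad\gamma=\frac{x+\sqrt{-N}}2,\qquad u=\gamma/\overline\gamma,\qquad W(x,m)=\prod_{v\in S}I_v(x,m).
\]
If $W(x,m)\neq0$, then $K$ and $F$ have the same completions at $S$.

\subsection*{The auxiliary prime}
Let $\ell\notin S$ be a prime not dividing $m$, and let $\xi$ be a character of $\F_\ell^\times$. If $X^2-xX+p^am$ has distinct roots $\alpha,\beta\in\F_\ell$, put
\[
w_\xi(x,m)=\xi(\alpha/\beta)+\xi(\beta/\alpha).
\]
Otherwise put $w_\xi(x,m)=0$. Define
\[
\Theta_\xi(m)=\sum_xW(x,m)\,w_\xi(x,m)\,H_S(1,N).
\]

\begin{lemma}\label{seed}
There are a prime $\ell\equiv1\pmod p$ and a character $\psi$ of $\F_\ell^\times$ such that
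\begin{enumerate}
\item[(a)] $\ell\notin S$, and $\ell$ divides neither $m_0$ nor any positive number $4p^am_0-x^2$;
\item[(b)] $\psi$ has order prime to $p$, $\psi^2\ne1$, and $\Theta_\psi(m_0)\in\cO^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a large prime $\ell$ that splits completely in $F(\mu_p)$ but not in $F(\mu_{p^2})$. Then (a) holds, and $\F_\ell^\times=C\times\mu_p$ with $p\nmid|C|$.

Write $u_x$ for the element $u$ attached to $(x,m_0)$. Suppose that $u_x^p=u_0^{\pm p}$. Since $u_0^p\notin\Q$, we have $u_x\in F$, and so $u_x=u_0^{\pm1}$. The identity $x^2/p^am_0=2+u_x+u_x^{-1}$ then gives $x=\pm x_0$. There are only finitely many $x$. So for large $\ell$, the ratio $\alpha/\beta$ attached to $x$ can have the same projection to $C$ as a ratio attached to $x_0$ only if $x=\pm x_0$.

On characters of $C$, the function $\psi\mapsto\Theta_\psi(m_0)$ is the Fourier transform of a function $\Psi:C\to\Z_p$ whose support has size bounded independently of $\ell$. At the projection of $u_0$, the value of $\Psi$ is a power of $2$ times $W(x_0,m_0)L(0,\chi_F)$. Here we use that the conductor $f_0$ of $\Z[\gamma_0]$ is supported on $S$. This value is a unit by (B) and Lemma~\ref{local}(c).

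Suppose that $\Theta_\psi(m_0)\in\m$ whenever $\psi^2\ne1$. Then $\Psi$ modulo $\m$ is constant on the cosets of the squares in $C$. It is therefore non-zero at $|C|/2$ points or more, which is impossible for large $\ell$.
\end{proof}

We fix $\ell$ and $\psi$, and a character $\eta$ of $\F_\ell^\times$ of order $p$. Set
\[
S'=S\cup\{\ell\},\qquad w=w_{\psi\eta}-w_\psi .
\]
If $w(x,m)\ne0$, then $\eta(\alpha/\beta)\neq1$. Since $\alpha/\beta$ is the reduction of $u$ at a prime above $\ell$, we obtain
\begin{equation}\label{notpower}
w(x,m)\ne0\ \Longrightarrow\ u\text{ is not a $p$-th power in }K.
\end{equation}

\section{A trace formula}\label{trace}

Let $U_\ell\subset\GL_2(\Z_\ell)$ be the group of matrices $(k_{ij})$ that are upper triangular modulo $\ell$. Let $U_q=\cM_q^\times$ for $q\notin S'$. For $\xi\in\{\psi,\psi\eta\}$, let $V_\xi$ be the finite-dimensional space of complex functions on $B^\times\widehat\Q^\times\backslash\widehat B^\times$ that are right invariant under $U_v$ for all $v\ne\ell$ and that transform under $U_\ell$ by $\xi(k_{11}/k_{22})$. Here a hat denotes finite adeles.

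The Hecke operators for $m$ prime to $S'$ act on $V_\xi$. They commute with the operator $t$ of right translation by $\gamma_0$ at the places in $S$, and $t$ has finite order. Let $\Pi_\xi$ be the set of systems of Hecke eigenvalues in $V_\xi$. For $\pi\in\Pi_\xi$, let $a_\pi(m)$ be the eigenvalues and let $s_\pi$ be the trace of $t$ on the eigenspace. Each $s_\pi$ is a sum of roots of unity.

\begin{proposition}\label{traceformula}
For $m$ prime to $S'$, we have
\[
\sum_{\pi\in\Pi_\xi}s_\pi a_\pi(m)=\tfrac12\Theta_\xi(m)+\Theta'(m),
\]
where $\Theta'(m)$ does not depend on $\xi$. Moreover, $\Theta'(m_0)=0$.
\end{proposition}

\begin{proof}
The left side is the trace of convolution by a function $\phi=\prod\phi_v$ on the compact space $B^\times\widehat\Q^\times\backslash\widehat B^\times$. For $v\in S$, the factor $\phi_v$ is as above. At $\ell$, it is $\xi(k_{22}/k_{11})$ on $\Q_\ell^\times U_\ell$ and zero elsewhere. At $q\notin S'$, it is the characteristic function of $\Q_q^\times\{g\in M_2(\Z_q):v_q(\det g)=v_q(m)\}$. The trace equals
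\[
\int\sum_{\gamma\in B^\times/\Q^\times}\phi(g^{-1}\gamma g)\,dg .
\]
Each class that contributes is non-central and has exactly two representatives $\pm\gamma$ of norm $p^am$. They have integral trace. The $B^\times$-conjugacy class of $\gamma$ is determined by its trace $x$. So the trace is
\[
\frac12\sum_x\operatorname{vol}\bigl(K^\times\widehat\Q^\times\backslash\widehat K^\times\bigr)\prod_v\int_{K_v^\times\backslash B_v^\times}\phi_v(g^{-1}\gamma g)\,dg ,
\]
with measures normalized as in Section~\ref{weights}. The sum is over those $x$ for which $K$ embeds in $B$; for the others, $W(x,m)=0$. The volume is $2h(K)/|\cO_K^\times|=L(0,\chi_K)$. The places in $S$ contribute $W(x,m)$.

Let $q\notin S'$. The $K_q^\times$-orbits of $\gamma$-stable lattices correspond to the orders $\Z_q+q^i\cO_{K,q}$ with $0\le i\le v_q(f)$. Each orbit contributes the index of the unit group of its order. This is $1$ for $i=0$ and $q^i-\chi_K(q)q^{i-1}$ for $i>0$. The total is $e_q(1,v_q(f))$.

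At $\ell$ we count $\gamma$-stable lattices together with a stable line modulo $\ell$. If $\ell\nmid N$, there is one orbit of lattices, and the stable lines contribute $w_\xi(x,m)$. If $\ell\mid N$, the two eigenvalues of $\gamma$ agree modulo $\ell$, so the integral does not depend on $\xi$. These last terms make up $\Theta'(m)$. For $m=m_0$ there are none, by Lemma~\ref{seed}(a).
\end{proof}

Since $\xi^2\ne1$, an automorphic representation that contributes to $V_\xi$ has at $\ell$ an irreducible principal series with inertial characters $\xi$ and $\xi^{-1}$. In particular, it is not one-dimensional. By Jacquet--Langlands \cite{JL}, it corresponds to a newform of weight $2$ and trivial character. The Galois representation of this newform, together with local--global compatibility at $\ell$ \cite{Ca}, gives the following.

\begin{proposition}\label{galois}
For $\pi\in\Pi_\xi$, there is a continuous representation $\rho_\pi:G_\Q\to\GL_2(\overline\Q_p)$, unramified outside $S'$, such that
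\[
\tr\rho_\pi(\Frob_q)=a_\pi(q)\quad(q\notin S'),\qquad\det\rho_\pi=\varepsilon,\qquad\rho_\pi|_{\mathcal I_\ell}\simeq\xi\oplus\xi^{-1}.
\]
Here $\varepsilon$ is the $p$-adic cyclotomic character, and $\xi$ is viewed as a character of an inertia group $\mathcal I_\ell$ through $\Gal(\Q(\mu_\ell)/\Q)=\F_\ell^\times$.
\end{proposition}

\section{A modular form of weight \texorpdfstring{$p+1$}{p+1}}\label{form}

For $m$ prime to $S'$, define
\[
b(m)=\sum_xW(x,m)\,w(x,m)\,H_S(p,N),
\]
and put $b(m)=0$ for all other $m$. By Lemma~\ref{criterion}(a), $b(m)\in\cO$.

\begin{proposition}\label{modular}
The series $G(z)=\sum b(m)e^{2\pi imz}$ is a modular form of weight $p+1$ on $\Gamma_0(M)$, for some $M$ whose prime factors lie in $S'$.
\end{proposition}

\begin{proof}
Let $\Phi(N,x)=W(x,m)w(x,m)/\prod_{v\in S}e_v(p,v_v(f))$ when $N+x^2=4p^am$ with $m$ prime to $S'$, and let $\Phi(N,x)=0$ otherwise. The factor $e_v$ is a locally constant function of $N\in\Z_v\setminus\{0\}$. So by Lemma~\ref{local}(b), $\Phi$ is given by a function on $(\Z/M_1\Z)^2$, for some $M_1$ whose set of prime factors is $S'$. This function vanishes when $N=0$, and $\Phi(d^2N,dx)=\Phi(N,x)$ for $d$ prime to $M_1$. Put
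\[
\mathcal H_i=\sum_{N\equiv i\ (M_1)}H(p,N)e^{2\pi iNz},\qquad \vartheta_j=\sum_{x\equiv j\ (M_1)}e^{2\pi ix^2z}.
\]
A matrix in $\Gamma_0(4M_1^2)$ with upper left entry $d$ carries $\mathcal H_i$ to $\mathcal H_{d^2i}$ and $\vartheta_j$ to $\vartheta_{dj}$, with the usual theta multipliers. For $\vartheta_j$ this is \cite[Prop.~2.1]{Sh}. For $\mathcal H_i$ it follows from Cohen's theorem by writing $\mathcal H_i$ as a combination of translates, as in \cite[Lemma~3.6]{Sh}. Since $p+1$ is even, the product of the multipliers is trivial. Therefore $\sum_{i,j}\Phi(i,j)\mathcal H_i\vartheta_j$ has weight $p+1$ on $\Gamma_0(4M_1^2)$. Extracting the coefficients of index divisible by $4p^a$ preserves this space and gives $G$.
\end{proof}

Let $\mathbf T$ be the polynomial ring over $\cO$ in variables $T_q$, for $q\notin S'$. Define $T_m$ by multiplicativity and by
\[
\sum_{j\ge0}T_{q^j}X^j=(1-T_qX+q^pX^2)^{-1}.
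\]
The $T_m$ form a basis of $\mathbf T$. Let $\Lambda:\mathbf T\to\cO$ be the linear map with $\Lambda(T_m)=b(m)$. Then $\Lambda(Y)$ is the first Fourier coefficient of $YG$. Write $Y(\pi)$ for the value of $Y$ at $T_q=a_\pi(q)$.

\begin{proposition}\label{congruence}
There is a unit $\kappa$ such that, for all $Y\in\mathbf T$,
\[
\Lambda(Y)\equiv\kappa\Bigl(\sum_{\pi\in\Pi_{\psi\eta}}s_\pi Y(\pi)-\sum_{\pi\in\Pi_\psi}s_\pi Y(\pi)\Bigr)\pmod{p\cO}.
\]
\end{proposition}

\begin{proof}
If $W(x,m)\ne0$, then \eqref{euler} and Lemma~\ref{criterion}(a) give $H_S(p,N)\equiv2^{1-a}H_S(1,N)\pmod p$. Also $T_m(\pi)\equiv a_\pi(m)\pmod p$, since $q^p\equiv q$. Proposition~\ref{traceformula} now gives the result for $Y=T_m$, with $\kappa=2^{2-a}$.
\end{proof}

\section{Hecke operators that force divisibility}\label{hecke}

For $q\notin S'$ and $n\ge1$, let $E_{q,n}$, $P_{q,n}$ and $Q_{q,n}$ in $\Z[T_q]$ be the coefficients of $X^n$ in
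\[
\frac{(1-X^2)(1-q^{2p-1}X^2)}{(1-q^{p-1}X^2)\,\mathcal D},\qquad\frac{1-q^pX^2}{\mathcal D},\qquad\frac{X^2}{(1-q^{p-1}X^2)\,\mathcal D},
\]
respectively, where $\mathcal D=1-T_qX+q^pX^2$. If $\mathcal D=(1-\alpha X)(1-\beta X)$, then $P_{q,n}=\alpha^n+\beta^n$. Put
\[
\delta_q=(q^{p-1}-1)(1-q^p).
\]
The identity $(1-Y)(1-q^{2p-1}Y)=(1-q^{p-1}Y)(1-q^pY)+\delta_qY$ shows that
\begin{equation}\label{split}
E_{q,n}=P_{q,n}+\delta_qQ_{q,n}.
\end{equation}

For $c\ge2$, let $J_c\subset\mathbf T$ be the $\cO$-span of the products $\prod_{q\in\Sigma}E_{q,n_q}$. Here $\Sigma$ is a finite, possibly empty, set of primes outside $S'$, and every $n_q$ is a positive multiple of $p^c$.

\begin{proposition}\label{reduction}
If $\Lambda(J_c)\not\subset p^2\cO$, then there is an imaginary quadratic field $K$, with the same completions as $F$ at $S$, such that $p^c\mid h(K)$ and $p^2\nmid L(1-p,\chi_K)$.
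\end{proposition}

\begin{proof}
Choose one of the products with $\Lambda(\prod_{q\in\Sigma}E_{q,n_q})\notin p^2\cO$. This value is the coefficient of $\prod X_q^{n_q}$ in
\begin{equation}\label{series}
\prod_{q\in\Sigma}\frac{(1-X_q^2)(1-q^{2p-1}X_q^2)}{1-q^{p-1}X_q^2}\ \cdot\ \sum_mb(m)\prod_{q\in\Sigma}X_q^{v_q(m)},
\end{equation}
where $m$ runs through the integers whose prime factors lie in $\Sigma$.

Call a pair $(x,m)$ reduced if there is no prime $q$ with $q\mid x$ and $q^2\mid m$. Every pair is uniquely of the form $(dx,d^2m)$ with $(x,m)$ reduced. Passing from $(x,m)$ to $(dx,d^2m)$ does not change $K$, $u$, $W$ or $w$, and it multiplies $f$ by $d$. Hence \eqref{series} is a sum over reduced pairs. Each term is an integer times $W(x,m)w(x,m)L(1-p,\chi_K)$, times the product over $q\in\Sigma$ of the series
\[
X_q^{v_q(m)}\,\frac{(1-X_q^2)(1-q^{2p-1}X_q^2)}{1-q^{p-1}X_q^2}\sum_{i\ge0}e_q(p,v_q(f)+i)X_q^{2i}\ \in\Z[[X_q]].
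\]
So there is a reduced pair with $Ww\ne0$ and $p^2\nmid L(1-p,\chi_K)$ for which each of these series has a non-zero coefficient at $X_q^{n_q}$.

We compute the valuations of the corresponding $u$. Suppose that $q\mid m$ and $q\nmid x$. Then $q$ splits in $K$ and $q\nmid f$, so by \eqref{euler} the series is just $X_q^{v_q(m)}$. Hence $v_q(m)=n_q$. As $\gamma$ is divisible by only one of the primes above $q$, the valuations of $u$ at these primes are $\pm n_q$. If $q\mid m$ and $q\mid x$, then $v_q(m)=1$ and $q$ ramifies in $K$, so $u$ is a unit at $q$. The element $u$ is also a unit at $p$, which does not split, and at all primes not dividing $pm$.

Thus all valuations of $u$ are divisible by $p^c$. By \eqref{notpower} and Lemma~\ref{nagell}, $p^c\mid h(K)$.
\end{proof}

Let $\mathbb T$ be the ring generated over $\Z$ by the Hecke operators $T_q$, $q\notin S'$, acting on the modular forms of weight $p+1$ on $\Gamma_0(M)$. Let $R$ be the image of $\mathbf T$ in $(\mathbb T\otimes\cO)\times\prod_\pi\cO$, where $\pi$ runs through $\Pi_\psi$ and $\Pi_{\psi\eta}$. This is a finite $\cO$-algebra, and we may assume that all its residue fields are $\F$. By Proposition~\ref{modular}, $\Lambda$ factors through $R$, and so does each map $Y\mapsto Y(\pi)$.

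From now on we take $c\ge2$ so large that $p^{c+1}$ does not divide the order of $\GL_2(R/p^2R)$. For a maximal ideal $\fM$ of $R$, let $\mathbf e_\fM$ be the corresponding idempotent.

\begin{lemma}\label{operators}
Let $\fM$ be a maximal ideal of $R$.
\begin{enumerate}
\item[(a)] If $q\equiv q'\pmod p$, $T_q\equiv T_{q'}\pmod\fM$ and $p^c\mid n$, then $\mathbf e_\fM(P_{q',n}-P_{q,n})\in p^2R$.
\item[(b)] There is a $Y\in J_c$ whose image in $R$ is congruent to $\mathbf e_\fM$ modulo $pR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $P_{q,n}$ is the trace of the $n$-th power of $\left(\begin{smallmatrix}T_q&-q^p\\1&0\end{smallmatrix}\right)$. In the finite group $\GL_2(R_\fM/p^2)$, the matrices for $q$ and $q'$ agree modulo the kernel of reduction modulo $\fM$, which is a normal $p$-subgroup. By the Schur--Zassenhaus theorem, their prime-to-$p$ parts are conjugate. Their $p$-parts are killed by $n$, so their $n$-th powers are conjugate.

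(b) Choose a finite set $\Sigma$ of primes such that the $T_q$, $q\in\Sigma$, distinguish the homomorphisms $R\to\F$. Since $P_{q,p^c}\equiv T_q^{p^c}\pmod p$, so do the $P_{q,p^c}$. The $\cO$-subalgebra that they generate is a product of local rings, one for each maximal ideal of $R$, and so it contains $\mathbf e_\fM$. Now $P_{q,jp^c}$ is a monic polynomial of degree $j$ in $P_{q,p^c}$. Hence this subalgebra is spanned by products of elements $P_{q,jp^c}$ for distinct $q\in\Sigma$. Replace each $P_{q,n}$ by $E_{q,n}$, and use \eqref{split} and $p\mid\delta_q$.
\end{proof}

\begin{lemma}\label{derivative}
For any $q\notin S'$ and $\tau\in\F$, there is a positive multiple $n$ of $p^c$ such that the derivative $Q'_{q,n}(\tau)$ is non-zero in $\F$.
\end{lemma}

\begin{proof}
The value $Q'_{q,n}(\tau)$ is the coefficient of $X^n$ in
\[
\frac{X^3}{(1-X^2)(1-\tau X+qX^2)^2}=\sum_\beta\sum_{i=1}^5\frac{c_{\beta,i}}{(1-\beta X)^i},
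\]
where $\beta$ runs through a finite subset of $\overline\F^\times$. For $p^2\mid n$ and $i\le5$, we have $\binom{n+i-1}{i-1}\equiv1\pmod p$. The coefficient is then $\sum_\beta c_\beta\beta^n$, where $c_\beta=\sum_ic_{\beta,i}$.

If $1$ or $-1$ is not a root of $1-\tau X+qX^2$, then there is a simple pole, so some $c_\beta\ne0$. The elements $\beta^{p^c}$ are distinct, so the sum cannot vanish for all positive multiples $n$ of $p^c$. In the remaining case, $\tau=0$ and $q=-1$ in $\F$. The function is then $X^3/(1-X^2)^3$, and its coefficient at $n=p^c$ is $(n^2-1)/8\ne0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We show that $\Lambda(J_c)\not\subset p^2\cO$. We say that $\pi$ belongs to $\fM$ if $\fM$ is the kernel of $Y\mapsto Y(\pi)\bmod\m$.

\subsection{Choice of a maximal ideal}
Since $\eta\equiv1\pmod\m$, Proposition~\ref{traceformula} and Lemma~\ref{seed} give
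\[
\sum_{\pi\in\Pi_{\psi\eta}}s_\pi a_\pi(m_0)=\tfrac12\Theta_{\psi\eta}(m_0)\equiv\tfrac12\Theta_\psi(m_0)\not\equiv0\pmod\m .
\]
Also $a_\pi(m_0)=a_\pi(q_0)a_\pi(m_0/q_0)$. Group the terms by maximal ideals. We find an $\fM$ such that $T_{q_0}\notin\fM$ and
\[
s=\sum_{\substack{\pi\in\Pi_{\psi\eta}\\ \pi\text{ belongs to }\fM}}s_\pi\in\cO^\times .
\]

For $\pi\in\Pi_{\psi\eta}$, write $\rho_\pi$ in a basis in which $\mathcal I_\ell$ acts by $\operatorname{diag}(\psi\eta,(\psi\eta)^{-1})$. Let $A_\pi(g)$ and $D_\pi(g)$ be the diagonal entries of $\rho_\pi(g)$. Choose $\iota_0\in\mathcal I_\ell$ with $\psi(\iota_0)^2\ne1$, and put $z=\psi\eta(\iota_0)$. Then $z-z^{-1}$ is a unit, and
\[
\tr\rho_\pi(g)=A_\pi(g)+D_\pi(g),\qquad\tr\rho_\pi(g\iota_0)=zA_\pi(g)+z^{-1}D_\pi(g).
\]
So $A_\pi$ and $D_\pi$ take values in $\cO$, and their reductions are determined by the reduction of $\tr\rho_\pi$. By the Chebotarev density theorem, the $\F$-valued functions
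\[
\tau(g)=\tr\rho_\pi(g)\bmod\m,\qquad d(g)=A_\pi(g)-D_\pi(g)\bmod\m
\]
are the same for all $\pi\in\Pi_{\psi\eta}$ belonging to $\fM$.

\subsection{Choice of two primes}
We claim that there is a $\sigma\in G_\Q$ with
\begin{equation}\label{sigma}
d(\sigma)\ne0,\qquad\varepsilon(\sigma)\not\equiv1\pmod p,\qquad\varepsilon(\sigma)^{p-1}\not\equiv1\pmod{p^2}.
\end{equation}
We have $\tau(\Frob_{q_0})\ne0$. If $d(\Frob_{q_0})=0$, then $d(\Frob_{q_0}\iota_0)=\frac12(z-z^{-1})\tau(\Frob_{q_0})\ne0$. Since $\varepsilon(\iota_0)=1$ and $q_0\not\equiv1\pmod p$, in either case we obtain a $g$ that satisfies the first two conditions.

If $g$ fails the third condition, choose $h$ with $\varepsilon(h)=1+p$. Both $gh$ and $gh^2$ satisfy the last two conditions. The Cayley--Hamilton theorem for $\rho_\pi(h)$ gives
\[
d(gh^2)-\tau(h)d(gh)+d(g)=0 ,
\]
so one of them also satisfies the first. This proves the claim.

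Let $\zeta$ be a primitive $p$-th root of unity, and choose $\iota\in\mathcal I_\ell$ with $\psi(\iota)=1$ and $\eta(\iota)=\zeta$. Let $Y$ be given by Lemma~\ref{operators}(b). By the Chebotarev density theorem, there are primes $q,q'\notin S'$, not among those occurring in $Y$, such that
\[
q\equiv q'\equiv\varepsilon(\sigma)\pmod{p^2},\qquad
a_\pi(q)\equiv\tr\rho_\pi(\sigma),\quad a_\pi(q')\equiv\tr\rho_\pi(\sigma\iota)\pmod{p\cO}
\]
for all $\pi$ in $\Pi_\psi$ and $\Pi_{\psi\eta}$. By \eqref{sigma}, $\delta_q$ is exactly divisible by $p$, and $\delta_{q'}\equiv\delta_q\pmod{p^2}$. By Proposition~\ref{galois}, modulo $p\cO$ we have
\begin{equation}\label{difference}
a_\pi(q')-a_\pi(q)\equiv
\begin{cases}
0&\text{if }\pi\in\Pi_\psi,\\
(\zeta-1)\bigl(A_\pi(\sigma)-\zeta^{-1}D_\pi(\sigma)\bigr)&\text{if }\pi\in\Pi_{\psi\eta}.
\end{cases}
\end{equation}
In particular, $T_q\equiv T_{q'}$ modulo every maximal ideal to which some $\pi$ belongs.

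\subsection{The computation modulo \texorpdfstring{$p^2$}{p\^{}2}}
By Lemma~\ref{derivative}, choose a positive multiple $n$ of $p^c$ with $Q'_{q,n}(\tau(\sigma))\ne0$. The element $Y(E_{q',n}-E_{q,n})$ lies in $J_c$. By \eqref{split},
\begin{equation}\label{twoterms}
\Lambda\bigl(Y(E_{q',n}-E_{q,n})\bigr)\equiv\Lambda\bigl(Y(P_{q',n}-P_{q,n})\bigr)+\delta_q\Lambda\bigl(Y(Q_{q',n}-Q_{q,n})\bigr)\pmod{p^2}.
\end{equation}

Consider the first term on the right. Write $Y=\mathbf e_\fM+pY_1$ in $R$. By Lemma~\ref{operators}(a), $\mathbf e_\fM(P_{q',n}-P_{q,n})\in p^2R$. The same lemma, applied to the maximal ideal of each $\pi$, shows that $P_{q',n}(\pi)\equiv P_{q,n}(\pi)\pmod{p^2}$ for every $\pi$. So $\Lambda(Y_1(P_{q',n}-P_{q,n}))\in p\cO$ by Proposition~\ref{congruence}. Hence the first term lies in $p^2\cO$.

For the second term we use Proposition~\ref{congruence} again. Only the $\pi$ belonging to $\fM$ contribute modulo $p$, and for these $Y(\pi)\equiv1\pmod p$. As polynomials in one variable, $Q_{q,n}$ and $Q_{q',n}$ are congruent modulo $p$. So by \eqref{difference}, the $\pi\in\Pi_\psi$ contribute $0$ modulo $p$. Since $p$ is odd, $p\in(\zeta-1)^2\cO\subset(\zeta-1)\m$. For $\pi\in\Pi_{\psi\eta}$ belonging to $\fM$, Taylor's formula and \eqref{difference} give
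\[
\frac{Q_{q',n}(\pi)-Q_{q,n}(\pi)}{\zeta-1}\equiv Q'_{q,n}(\tau(\sigma))\,d(\sigma)\pmod\m .
\]
Summing over $\pi$, we obtain
\[
\frac{\Lambda\bigl(Y(Q_{q',n}-Q_{q,n})\bigr)}{\zeta-1}\equiv\kappa\,s\,Q'_{q,n}(\tau(\sigma))\,d(\sigma)\not\equiv0\pmod\m .
\]
The left side of \eqref{twoterms} therefore has valuation $1+\frac1{p-1}$, which is less than $2$.

Thus $\Lambda(J_c)\not\subset p^2\cO$ for every sufficiently large $c$. Proposition~\ref{reduction} and Lemma~\ref{criterion}(b) give a field $K$ with the prescribed completions, with $\lambda=1$, and with $A_n\simeq\Z/p^{\,n+\nu}\Z$ for all $n$, where $\nu\ge c$. As $c$ is arbitrarily large, there are infinitely many such $K$. This proves Theorem~\ref{main theorem}.\hfill$\square$

\section{Consequences and comparison with the heuristics}\label{comparison}

Theorem~\ref{main theorem} shows that the cyclic case of the classification in \cite[Theorem~2.1]{KW}, namely $A_0\simeq\Z/p^\nu\Z$ and $A_1\simeq\Z/p^{\nu+1}\Z$, occurs for infinitely many $\nu$. It also locates the zeros of the $p$-adic $L$-functions of these fields.

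\begin{corollary}
For every odd $p$, there is a sequence of imaginary quadratic fields $K$, with $p$ inert, such that $L_p(s,\chi_K\omega)$ has exactly one zero $s_K$ in $\Z_p$. These zeros are simple and non-zero, and $s_K\to0$.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{criterion}, $g_1$ is a unit and $g_0$ has valuation $\nu$. So $g(T)$ is a unit times $T-\alpha$, where $\alpha\in\Z_p$ has valuation $\nu$. The zero $s_K$ has valuation $\nu-1$, and $\nu$ is unbounded.
\end{proof}

\begin{remark}
The prediction \eqref{EJV} says more than we prove: it says that $\lambda=1$ has positive density. Our fields come from a thin family, and we obtain no density. We also do not prescribe $\nu$ exactly. Finally, the method detects the first unit coefficient of $g(T)$ only when the earlier ones are divisible by $p$ for every field in the sum. Nagell's construction supplies this for $g_0$. We do not know a family of the same kind that also supplies it for $g_1$, so the values $\lambda\ge2$ are not reached here.
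\end{remark}

\end{document}
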